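# Time-averaged optical ring potentials with a scan rate independent of ring size

Claude

*Autonomous unpublished manuscript*

## Abstract

Ring waveguides for Bose-Einstein condensates are often drawn by scanning a laser spot with a two-axis acousto-optic deflector. The scan rate then falls in inverse proportion to the radius, so the large rings wanted for interferometry are the most disturbed by the scan. We show theoretically that the same deflector can produce a ring at a rate that does not depend on its radius. The two axes are driven by radio-frequency combs with opposite cubic phases. The averaged potential is a set of concentric rings, circularly symmetric up to an exponentially small error. For a 1 mm ring the rate rises from 1.9 kHz to 77 kHz, with a calculated azimuthal ripple below $4\times10^{-6}$ of the depth. The micromotion is bounded independently of the radius, and the scan induces no rotation. The cost is optical power. We prove a lower bound on the product of power and refresh time for every possible drive, and show that the combs attain its constant asymptotically.

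## 1. Introduction

The rotation sensitivity of a guided atom interferometer grows with its enclosed area, which motivates large and smooth ring traps. Time-averaged dipole potentials [1, 2] are attractive here because they can be reshaped and corrected electronically. Bell *et al.* [3] used a two-axis acousto-optic deflector (AOD) and feedback from the atom density to make condensate rings up to 300 μm in diameter. Their beam, of waist $w$, steps through $N_s=2\pi R/(0.7w)$ points on a circle of radius $R$. Each step takes at least the acoustic access time $\tau_a$, so the scan rate is limited to

$$f_s=\frac{1}{N_s\tau_a}\propto\frac1R. \tag{1}$$

At 2 kHz they observed scan-driven excitations, and their simulations showed the two arms of the waveguide advancing unequally. Later work traced the scan-synchronous structure to a phase imprinted by the moving beam, which stays significant at scan rates a hundred times the trap frequency [4, 5].

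Multi-tone driving removes the need to scan when the pattern is a product of a function of $x$ and a function of $y$ [6–9]. Interference between tones is then treated as an artefact, and is suppressed most recently with staggered frequency lattices [9]. Other patterns are assembled from a sequence of product frames. This does not change the scaling for an isolated ring. If a product set lies in the annulus $|r^2-R^2|\le\Delta$, then $x^2$ varies over it by at most $2\Delta$. At least $R^2/2\Delta$ frames are therefore needed, which is proportional to $R$ at fixed ring width.

Different hardware avoids the limit (1). Examples are micromirror devices [10], zone plates [11], magnetic guides [12] and dispersive modulators with megahertz refresh rates [13, 14]. Our results concern the crossed AOD, for which we know of no earlier ring with a size-independent refresh time and no optimality bound.

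Here we use the interference between tones to form the ring. We derive the averaged potential in closed form and show that its depth can be corrected around the ring. We then determine the optimal trade-off between refresh time and power, and finally bound the micromotion of the condensate. The construction draws on time-integrating acousto-optic processors [15], on shaping a waveform through its group delay [16], and on cubic-phase sequences [17]. All results are analytical. We report no experiments or simulations.

## 2. Light field of a two-axis deflector

We use the standard linear model of two thin crossed deflectors in the pupil of a lens. The incident beam is Gaussian, with power $P_L$ and $1/e^2$ diameter $d$. The access time is $\tau_a=d/v_s$, where $v_s$ is the sound speed in the crystal. Lengths in the focal plane are measured in units of $w$, and times in units of $\tau_a/4$. Formulas that contain $w$ or $\tau_a$ are in physical units.

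Let $s_j(t)$ be the complex amplitude that axis $j$ imposes on the diffracted light, with $|s_j|\le1$. The focal intensity is

$$I(x,y,t)=P_L\,Q_1(x,t)\,Q_2(y,t),\qquad Q_j=\sqrt{2/\pi}\,|E_j|^2, \tag{2}$$

$$E_j(x,t)=\int g(u)\,s_j(t-u)\,e^{-ixu}\,du,\qquad g(u)=\frac{e^{-u^2/4}}{2\sqrt\pi}. \tag{3}$$

A tone $s_j=e^{-i\nu t}$ gives the spot $E_j=e^{-i\nu t}e^{-(x-\nu)^2}$. The model includes switching transients, lensing by chirped sound and interference between tones. It omits saturation, aberrations and defocus. A separate light sheet holds the atoms in the focal plane, as in [3], and the dipole potential $V$ is a negative multiple of $I$.

## 3. Time-averaged potential of two cubic-phase combs

Choose a period $T$, and put $\delta=2\pi/T$ and $\nu_n=n\delta$. For $\kappa>0$ the drives are

$$\begin{aligned}
s_1(t)&=A\sqrt\delta\sum_n u_n\exp\!\big[i(\kappa\nu_n^3/3-\nu_nt)\big],\\
s_2(t)&=A\sqrt\delta\sum_n u_n\exp\!\big[i(\kappa R^2\nu_n-\kappa\nu_n^3/3-\nu_nt)\big].
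\end{aligned} \tag{4}$$

The envelope $0\le u_n\le1$ is even, has finite support, and equals one for $|\nu_n|\le L$, where $L>R$. The amplitude $A$ is small enough that $|s_j|\le1$.

By stationary phase, the first axis illuminates position $x$ at time $\kappa x^2$, and the second illuminates $y$ at time $\kappa(R^2-y^2)$. These times agree on the circle $r=R$. They are defined only modulo $T$, so a new sweep starts in every period while earlier sweeps are still running. Different sweeps meet on the concentric circles $r^2=R^2+jT/\kappa$, which do not cross the wanted ring.

To make this precise, let $M=2+\sqrt\pi/\delta$. Comparing each half of the sum with an integral gives, for all $x$ and $a\ge0$,

$$\sum_{n:\,|x-\nu_n|\ge a}e^{-(x-\nu_n)^2}\le Me^{-a^2}. \tag{5}$$

**Theorem 1.** *Suppose that $\delta\le1$, $r\le L$ and $q\equiv\exp[-T^2/(9+4\kappa^2r^2)]\le1/5$. The intensity averaged over a period is $\bar I=P_LA^4[F(r)+e(x,y)]$, where*

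$$F(r)=\sum_{h\in\delta\mathbb Z}\frac{e^{-h^2}}{1-i\kappa h/2}\exp\left[i\kappa h\left(\frac{r^2}{1-i\kappa h/2}-R^2+\frac{h^2}{6}\right)\right], \tag{6}$$

$$|e|\le5M\left(q+e^{-1/(2\kappa^2)}\right)+3\delta^2M^4e^{-(L-r)^2}. \tag{7}$$

*Proof.* First set every $u_n$ to one in the tone sums for $E_j$. By (5), the fields are bounded by $A\sqrt\delta M$ both before and after this change. They change by at most $A\sqrt\delta Me^{-(L-r)^2}$. Since $I=(2/\pi)P_L|E_1|^2|E_2|^2$ and $8/\pi<3$, this accounts for the last term of (7).

Label a pair of tones by their difference $h$ and their midpoint $\xi$. The identity $(\xi+h/2)^3-(\xi-h/2)^3=3h\xi^2+h^3/4$ gives

$$\begin{aligned}
Q_1&=A^2\sum_h e^{-iht-h^2/2+i\kappa h^3/12}X_h(x),\\
Q_2&=A^2\sum_h e^{iht-h^2/2+i\kappa h^3/12-i\kappa hR^2}X_h(y),
\end{aligned}$$

where

$$X_h(x)=\delta\sum_{\xi\in\delta\mathbb Z+h/2}G(x-\xi)\,e^{i\kappa h\xi^2},\qquad G(z)=\sqrt{2/\pi}\,e^{-2z^2}. \tag{8}$$

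Time averaging pairs equal values of $h$, so

$$\bar I=P_LA^4\sum_h e^{-h^2+i\kappa h^3/6-i\kappa hR^2}X_h(x)X_h(y). \tag{9}$$

Poisson summation writes $X_h(x)$ as the sum over integers $j$ of the Gaussian integrals $\pm\int G(x-\xi)e^{i\kappa h\xi^2-ijT\xi}d\xi$. The $j=0$ term is

$$(1-i\kappa h/2)^{-1/2}\exp\!\big[i\kappa hx^2/(1-i\kappa h/2)\big].$$

The product of the $j=0$ terms for the two axes depends only on $x^2+y^2$, and gives (6). The modulus of the $j$th term is at most

$$\exp\!\big[-(jT-2\kappa hx)^2/(8+2\kappa^2h^2)\big].$$

For $|h|\le1/(\sqrt2\kappa)$ the denominator is at most 9. Let $\mathbf j\ne0$ be the pair of Poisson indices, and let $\mathbf r=(x,y)$. Completing the square in $h$ and using $|\mathbf j\cdot\mathbf r|\le|\mathbf j|r$ gives

$$h^2+\frac{|T\mathbf j-2\kappa h\mathbf r|^2}{9}\ge(h-h_{\mathbf j})^2+\frac{T^2|\mathbf j|^2}{9+4\kappa^2r^2}$$

for some $h_{\mathbf j}$. By (5), these terms contribute at most $M\sum_{\mathbf j\ne0}q^{|\mathbf j|^2}$. This is at most $5Mq$, because $q^{-1}\sum_{\mathbf j\neq0}q^{|\mathbf j|^2}$ increases with $q$ and is below 4.85 at $q=1/5$.

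For larger $|h|$ we use $|X_h|\le1+\delta\le2$, and the fact that the $j=0$ term has modulus at most one. By (5), these values of $h$ contribute at most $5Me^{-1/(2\kappa^2)}$. ∎

## 4. Ring trap parameters

Let $\mathbf Z$ be a random vector with density $G(Z_1)G(Z_2)$. Equation (6) can then be written as

$$F=\sum_he^{-h^2}\,\mathbb E\exp\!\big[i\kappa h(r^2-R^2+2\mathbf r\cdot\mathbf Z+|\mathbf Z|^2+h^2/6)\big].$$

Dropping the last two terms in the phase changes $F$ by at most

$$\kappa\sum_he^{-h^2}\left(\frac{|h|}{2}+\frac{|h|^3}{6}\right)\le\kappa\left(\frac{2}{3\delta}+0.57\right)\le\frac{\kappa M}{2}.$$

Taking the expectation and applying Poisson summation in $h$ gives $|F-F_0|\le\kappa M/2$, where

$$F_0(r)=\frac{T}{2\sqrt{\pi\gamma}}\sum_{j\in\mathbb Z}\exp\left[-\frac{(\kappa(r^2-R^2)-jT)^2}{4\gamma}\right],\qquad\gamma=1+\frac{\kappa^2r^2}{2}. \tag{10}$$

Now set $\kappa=\sigma/2R$ and let $R$ grow with $T$, $\sigma$ and $L-R$ fixed. Near $r=R$ the profile tends to a row of Gaussians of the form $\exp[-2(r-R)^2/W^2]$. Their width, spacing and height are

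$$W^2=1+\frac{8}{\sigma^2},\qquad\Lambda=\frac T\sigma,\qquad F_{\rm peak}=\frac{T}{2\sqrt\pi}\sqrt{1-\frac1{W^2}}. \tag{11}$$

None of these depends on $R$, and the bound (7) does not grow with $R$. **One period therefore serves for rings of every sufficiently large radius.** As in any AOD scheme, the radius must fit within the deflector bandwidth.

A convenient choice is $T=16$ (four access times) and $\sigma^2=8$. Then $W=\sqrt2$, the rings are $4W$ apart, and $F_{\rm peak}=3.19$. In the limiting profile, the intensity between rings falls below $10^{-3}$ of its peak.

As an example, take the optics of [3], with $w=28$ μm, $d=2$ mm and $v_s=617$ m s⁻¹, so that $\tau_a=3.24$ μs. Let $R=18w$, a ring about 1 mm in diameter.

- The stepped scan needs 162 points and is limited to 1.9 kHz.
- With $L=26w$ and a sharp cut-off, each comb has 133 tones spanning 10.2 MHz. The pattern repeats at 77 kHz, and the ring is wider by $\sqrt2$.

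For the combs, $M=6.51$ and $F(R)>2.93$. On the circle $q=2.9\times10^{-7}$, so (7) bounds the departure from circular symmetry by $4\times10^{-6}$ of the depth. The bound stays below $3\times10^{-5}$ for all $r\le21w$, which includes the barrier outside the ring.

## 5. Intensity correction around the ring

The density feedback of [3] needs control of the depth as a function of the angle $\theta$. A single envelope on each axis cannot provide this in general, because it links the four points $(\pm x,\pm y)$. Separate envelopes for the even and odd tones are enough.

Replace $u_n$ by $u_+(\nu_n/R)+(-1)^nu_-(\nu_n/R)$ on the first axis. On the second axis use the same form with functions $v_\pm$. All four functions are real, Lipschitz and compactly supported. Freezing them at the observation point changes each field by at most a constant times

$$AR^{-1}\sqrt\delta\sum_n|x-\nu_n|e^{-(x-\nu_n)^2},$$

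which is $O(A/R)$ at fixed $T$.

With frozen envelopes, the pair of tones $m$ and $m+\ell$ in (8) acquires the weight

$$u_+^2+(-1)^\ell u_-^2+(-1)^m\big[1+(-1)^\ell\big]u_+u_-.$$

The factor $(-1)^m$ shifts the Poisson index by one half. The estimates of Theorem 1 therefore apply, up to a constant, with $T$ replaced by $T/2$ in $q$. The terms with $\mathbf j=0$ give

$$(u_+^2v_+^2+u_-^2v_-^2)\,F+(u_+^2v_-^2+u_-^2v_+^2)\,\tilde F,$$

where $\tilde F$ is (6) with the extra sign $(-1)^{h/\delta}$. Its limiting form is (10) with half-integer $j$, a second family of rings midway between the first. On $r=R$ we obtain

$$\bar I=P_LA^4F_{\rm peak}\Big[u_+^2v_+^2+u_-^2v_-^2+O\big(e^{-T^2/(36+4\sigma^2)}\big)+O_T(1/R)\Big]. \tag{12}$$

The envelopes are evaluated at $X=\cos\theta$ and $Y=\sin\theta$, and only the last error constant depends on $T$.

Any positive trigonometric polynomial $D(\theta)$ can be produced in this way. Write $D=D_1(X)+YD_2(X)$ with polynomials $D_1$ and $D_2$. Positivity at $\pm\theta$ gives $D_1>|YD_2|$. Put $\lambda=Y\coth(Y/\epsilon)$, which is a smooth function of $Y^2=1-X^2$ and satisfies $0<\lambda\le|Y|+\epsilon$. For small $\epsilon$ the functions

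$$u_\pm^2=D_1\pm\lambda D_2,\qquad v_\pm^2=\tfrac12\big[1\pm\tanh(Y/\epsilon)\big] \tag{13}$$

are smooth and positive on $[-1,1]$, and $u_+^2v_+^2+u_-^2v_-^2=D$. They are cut off outside this interval. Full azimuthal control thus costs about a factor of two in the period, whatever the radius.

## 6. Scan rate and optical power

The additional rings consume light. We now show that such a cost is unavoidable.

Consider any drives $s_1$ and $s_2$, periodic or not. We say that they *refresh the ring in time $T$ at level $I_0$* if the mean intensity over every interval of length $T$ is at least $I_0$ at every point of $r=R$. Let $\eta_j$ be the supremum of the mean of $|s_j|^2$ over such intervals. The *nominal power* is

$$P=\eta_1\eta_2P_L\le P_L.$$

For drives of period $T$, this is the laser power times the two mean diffraction efficiencies.

**Theorem 2.** *Every drive that refreshes the ring in time $T$ at level $I_0$ satisfies*

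$$PT\ge\frac{C_*I_0R^2\tau_a}{\big(1+\sqrt{\tau_a/T}\big)^4},\qquad C_*=\frac{2\,\Gamma(3/4)^4}{\sqrt\pi}=2.544\ldots \tag{14}$$

*The constant $C_*$ cannot be increased.*

*Proof.* We return to scaled units and proceed in four steps.

*(i) Geometry.* Let $f_1,f_2\ge0$ satisfy $f_1(x)f_2(y)\ge1$ on the circle. Define

$$B=\int_0^{\pi/2}\sqrt{\sin\theta\cos\theta}\,d\theta=\Gamma(3/4)^2/\sqrt\pi.$$

In the first quadrant, the Cauchy–Schwarz inequality gives

$$RB\le\int_0^{\pi/2}\!\sqrt{f_1(R\cos\theta)R\sin\theta}\,\sqrt{f_2(R\sin\theta)R\cos\theta}\;d\theta\le\Big(\int_0^\infty\! f_1\int_0^\infty\! f_2\Big)^{1/2}.$$

Summing over the quadrants and using $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$ on each axis yields

$$\int f_1\int f_2\ge4B^2R^2. \tag{15}$$

*(ii) Concentration of light in time.* We follow the method of Lieb [18]. For the unitary Fourier transform, the Babenko–Beckner inequality [19] states that

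$$\|\hat f\|_4^2\le3^{-3/4}\sqrt{2/\pi}\,\|f\|_{4/3}^2.$$

For a drive $s\in L^2$ with spectrum $\hat s$, the field $E(x,\cdot)$ is the transform of $f(\nu)=\hat s(\nu)e^{-(x-\nu)^2}$. Hölder's inequality gives

$$\|f\|_{4/3}^2\le(3\pi/4)^{1/4}\int|\hat s(\nu)|^2e^{-4(x-\nu)^2/3}d\nu.$$

Integrating over $x$, we find

$$\int\|Q(x,\cdot)\|_2\,dx\le C_0\|s\|_2^2,\qquad C_0=(4\pi)^{-1/4}. \tag{16}$$

*(iii) A finite time interval.* For an interval $J$ of length $T$, put

$$\mathcal N(s)^2=\int\|Q(x,\cdot)\|_{L^2(J)}\,dx.$$

Since $\mathcal N$ is a multiple of the $L^2_xL^4_t$ norm of $E$, it obeys the triangle inequality. Split $s=s_-+s_J+s_+$ into its parts before, inside and after $J$. By (16), $\mathcal N(s_J)^2\le C_0T\eta$.

Let $J$ start at $t_0$, and let $\phi=e^{ixt}E$ be computed from $s_-$. On the half-line $t>t_0$ we have $\sup|\phi|^2\le2\|\phi\|_2\|\partial_t\phi\|_2$. Hence

$$\|\phi\|_4^2\le\big(2\|\phi\|_2^3\|\partial_t\phi\|_2\big)^{1/2}\le\|\phi\|_2^2+\tfrac12\|\partial_t\phi\|_2^2.$$

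Parseval's identity in $x$ then gives

$$\mathcal N(s_-)^2\le\int_0^\infty k(z)|s(t_0-z)|^2dz,\qquad k(z)=\frac1{\sqrt{2\pi}}\int_z^\infty\Big(1+\frac{u^2}8\Big)e^{-u^2/2}du.$$

Here $\int_0^\infty k=5/(4\sqrt{2\pi})<1/2$. The part $s_+$ is treated in the same way.

Now average over $t_0\in[0,T]$. Each of the four quantities $\mathcal N(s_{j,\pm})/\sqrt{\eta_j}$ has mean at most $1/\sqrt2$, so their sum is at most $2\sqrt2$ for some $t_0$. For this interval, the arithmetic–geometric mean inequality and $2/C_0<4$ give

$$\mathcal N(s_1)^2\mathcal N(s_2)^2\le\eta_1\eta_2\big(\sqrt{C_0T}+\sqrt2\big)^4\le\frac{\eta_1\eta_2T^2}{2\sqrt\pi}\Big(1+\frac2{\sqrt T}\Big)^4. \tag{17}$$

On the circle, the Cauchy–Schwarz inequality in time gives

$$TI_0\le P_L\|Q_1(x,\cdot)\|_{L^2(J)}\|Q_2(y,\cdot)\|_{L^2(J)}.$$

Combining this with (15) and (17), we obtain

$$PT\ge8\sqrt\pi B^2I_0R^2\big(1+2/\sqrt T\big)^{-4}.$$

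This is (14) once the time unit $\tau_a/4$ is restored.

*(iv) Sharpness.* Use (4) with $u_n^2=\alpha(\nu_n/R)$, where

$$\alpha(X)=\left(\frac{X^2+\epsilon}{1-X^2+\epsilon}\right)^{1/4}\quad\text{for }|X|\le1,$$

and $\sqrt\alpha$ falls linearly to zero over $1\le|X|\le1+\epsilon$. Then $\alpha(\cos\theta)\alpha(\sin\theta)=1$, and $\int\alpha\to2B$ as $\epsilon\to0$.

Let $R\to\infty$ with $T$ and $\sigma$ fixed. Then $\eta_j/(A^2R)\to\int\alpha$. By the freezing estimate of section 5 and Theorem 1, we may take $I_0=P_LA^4[F_{\rm peak}-5Mq-o(1)]$. Letting $T\to\infty$ next gives

$$\frac{PT}{I_0R^2}\to2\sqrt\pi\,\sqrt{1+\sigma^2/8}\,\Big(\int\alpha\Big)^2.$$

As $\sigma$ and $\epsilon$ tend to zero, this approaches $8\sqrt\pi B^2$. ∎

The near-optimal patterns in step (iv) are well-separated ring traps with $W\gg w$. The flat comb of section 4 is already close to this constant. It has $\eta_j\simeq2LA^2$, so for large rings

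$$PT\simeq\frac{2\sqrt\pi\,I_0R^2\tau_a}{\sqrt{1-w^2/W^2}}. \tag{18}$$

The coefficient is $1.97\,C_*$ at $W=\sqrt2w$, compared with about $28\,C_*$ for the stepped scan.

Theorem 2 also explains the scaling in (1). A drive that sends a fixed fraction of the laser light into a ring of fixed width has $P_L\propto R$. Its refresh time must then grow at least in proportion to $R$, whatever the order of the points.

The sharp constant refers to $P$. The laser power is larger, because $A$ is limited by the peaks of the waveforms. At fixed $T$ this costs only a bounded factor, as we now show.

Adjust $\sigma$ by a factor $1+o(1)$ so that $\kappa=\pi/(p\delta^3)$ with $p>3$ prime. Up to a time shift and complex conjugation, the comb phases become $\exp[2\pi i(n^3-n)/6p]$, which is a cubic phase modulo $p$. Weil's bound [20] states that $|\sum_{n\bmod p}e^{2\pi if(n)/p}|\le2\sqrt p$ for every cubic polynomial $f$ modulo $p$. The discrete Fourier coefficients of these phases are therefore at most $2/\sqrt p$.

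Let $N=\lceil L/\delta\rceil$, and take the trapezoidal envelope

$$u=\frac{\mathbf 1_{[-2N,2N]}*\mathbf 1_{[-N,N]}}{2N+1}.$$

Its Fourier series $\hat u$ is a product of two Dirichlet kernels divided by $2N+1$. If $T^2>8\pi\sigma$ and $R$ is large, then $4N+1\le p$. The Cauchy–Schwarz inequality and the discrete Parseval identity give, for every $\vartheta$,

$$\sum_{k\bmod p}|\hat u(\vartheta-2\pi k/p)|\le p\sqrt{\frac{4N+1}{2N+1}}\le\sqrt2\,p.$$

It follows that

$$|s_j|^2\le8A^2\delta p=\frac{4A^2RT^2}{\pi\sigma}. \tag{19}$$

We may thus choose $A^{-2}\propto R$, which gives $P_L=O(I_0R^2)$. By Theorem 2, this is the least possible order of laser power at a fixed refresh time.

The constant in (19) is crude, and we have not optimised the peak-to-mean power ratio. In the 1 mm example, $P$ is about six times the power of the stepped scan. A peak-to-mean ratio of ten on each axis would make $P_L$ a further hundred times larger. This is the main practical cost of the method.

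## 7. A ring waveguide with bounded micromotion

We describe the condensate by the Gross–Pitaevskii equation and remove the imprinted phase, as in [4]. In physical units, let $U=-\bar V$ be the local depth, and define

$$S(\mathbf r,t)=\int_0^T\Big(\frac12-\frac{t'}T\Big)V(\mathbf r,t-t')\,dt'.$$

Then $\partial_tS=V-\bar V$. The substitution $\psi=e^{-iS/\hbar}\varphi$ gives exactly

$$i\hbar\,\partial_t\varphi=\left[\frac{(-i\hbar\nabla-\nabla S)^2}{2m}+\bar V+V_{\rm sheet}+g_{\rm 3D}|\varphi|^2\right]\varphi. \tag{20}$$

The scan therefore acts only through the phase $S/\hbar$ and the velocity $\nabla S/m$. For any periodic drive, these satisfy

$$|S|\le\frac{UT}2,\qquad|\nabla S|\le\frac T2\sqrt{U\left(\frac{8U}{w^2}+\nabla^2U\right)}, \tag{21}$$

with derivatives taken in the focal plane.

The first bound holds because $V$ has one sign. For the second, (3) shows that $e^{ixt}E_j$ equals $e^{-t^2/4}$ times an entire function of $t/2+ix$. In scaled units this gives $(\nabla^2+4\partial_t^2)\ln I=-8$ away from the zeros of $I$, or equivalently

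$$\nabla^2I+4\partial_t^2I+8I=\frac{|\nabla I|^2+4(\partial_tI)^2}{I}.$$

Averaging over a period gives $\overline{|\nabla I|^2/I}\le8\bar I+\nabla^2\bar I$. The Cauchy–Schwarz inequality then bounds $\overline{|\nabla I|}$ and yields (21).

For the combs, differentiating the Gaussian tone sums shows that $\bar I$ and its derivatives are at most $P_LA^4$ times constants that depend only on $T$. At fixed depth, **both bounds in (21) are therefore uniform in $R$**.

In the 1 mm example, with the depth of 190 nK used in [3], the imprinted phase is at most about 0.16 rad. The stepped scan of the same ring imprints a sawtooth of amplitude about 6 rad. Where $\nabla^2U\le0$, as along the bottom of the profile (11), the micromotion speed is at most $\sqrt2UT/(mw)\approx12$ μm s⁻¹. This is about one per cent of the sound speed quoted in [3].

No light-efficient drive has this property. Suppose that a drive keeps $|\int_{t_1}^{t_2}(V+U)\,dt|\le\hbar\Phi$ on the circle for all $t_1$ and $t_2$, where $U$ corresponds to the intensity $I_0$. It then refreshes the ring at level $I_0/2$ in the time $\max(2\hbar\Phi/U,\tau_a)$. Theorem 2 gives

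$$\max\left(\frac{2\hbar\Phi}{U},\,\tau_a\right)\ge\frac{C_*I_0R^2\tau_a}{32P_L}. \tag{22}$$

If $P_L\propto R$, the phase excursion $\Phi$ must grow at least linearly with $R$.

Finally, the combs have no sense of rotation. The phases in (4) are odd in $n$ and the envelope is even, so both drives are real. Equation (3) then gives $E_j(-x,t)=E_j(x,t)^*$, and hence

$$V(-x,y,t)=V(x,y,t)$$

at every instant. A condensate prepared symmetrically about $x=0$, in a sheet with the same symmetry, remains symmetric for any interaction strength. Its two arms advance equally, and its mean angular momentum is exactly zero. This is an instance of the known symmetry constraints on driven transport [21]. It removes the unequal propagation found in [3], which would appear as a rotation bias in an interferometer. Only the asymmetric part of a correction from section 5 breaks this symmetry of the drive.

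## 8. Conclusions

Two cubic-phase combs allow a crossed AOD to form a smooth ring trap with a period of a few access times, independent of the radius. The depth can still be corrected around the ring, the micromotion stays bounded as the ring grows, and the uncorrected scan introduces no rotation. The inverse relation between scan rate and radius is replaced by the trade-off (14), which holds for all drives and has a sharp asymptotic constant.

These results hold within the linear deflector model. Saturation and aberrations will set the smoothness of a real trap, and the method does not address the technical noise and thermal phase fluctuations discussed in [3]. The best constant for the laser power, as opposed to the nominal power, remains open.
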